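# All stable lattices in two-dimensional semistable representations in the Fontaine–Laffaille range, and the Han–Park conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be odd, and let $V$ be a two-dimensional semistable non-crystalline representation of $G_{\mathbf Q_{p^f}}$ with Hodge–Tate weights $(0,r_j)$, where $0\le r_j\le p-1$. We show that the tree of Galois-stable lattices in $V$ is the fixed-point set of an explicit self-map of a tree of $p$-adic discs, and we write down the strongly divisible module of every lattice. We deduce both parts of a conjecture of Han and Park for all $f$, and a formula for the semisimplified reduction of $V$ on inertia.

## 1. Introduction

### 1.1. Setting

Let $p$ be odd and $K=\mathbf Q_{p^f}$. Let $E/K$ be finite, with integers $\mathcal O$, uniformizer $\varpi$ and residue field $\mathbf F$. Normalize $\operatorname{val}p=1$ and put $\varepsilon=\operatorname{val}\varpi$. For $x\in\varepsilon\mathbf Z$, the symbol $p^x$ denotes an element of $E$ of valuation $x$ (the usual power if $x\in\mathbf Z$). Index the embeddings of $K$ by $\sigma_j=\sigma_0\circ\mathrm{Frob}^{-j}$, $j\in\mathbf Z/f$, and let $\omega_j$ be the corresponding fundamental characters.

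Let $V$ be a two-dimensional semistable non-crystalline $E$-representation of $G_K$ with labelled weights $(0,r_j)$, where $0\le r_j\le p-1$. After adjoining an $f$-th root to $E$ if necessary, its contravariant filtered module is $D=\bigoplus_jD_j$, with bases $\eta_1,\eta_2$ of each $D_j$ in which $N$ and $\varphi:D_j\to D_{j+1}$ are given by
$$N\eta_1=\eta_2,\quad N\eta_2=0,\quad \varphi\eta_1=p\lambda\eta_1,\quad\varphi\eta_2=\lambda\eta_2$$
(see [HP, §2.1]). For $r_j>0$, the Hodge line is spanned by $\eta_1+\mathcal L_j\eta_2$, or by $\eta_2$ if $\mathcal L_j=\infty$. If $r_j=0$, we set $\mathcal L_j=\infty$. Weak admissibility says that
$$2f\operatorname{val}\lambda=\sum_j(r_j-1),\qquad \kappa:=\sum_{\mathcal L_j\ne\infty}(r_j-1)-\sum_{\mathcal L_j=\infty}(r_j+1)\ge0.\tag{1}$$
Put $\varrho_j=\mathcal L_j$ if $\mathcal L_j\neq\infty$, and $\varrho_j=0$ otherwise. Write $\overline V$ for the semisimplified reduction of $V$.

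### 1.2. Previous results

For $f=1$ and $r\le p-2$, lattices and reductions were found by Breuil–Mézard [BM], Guerberoff–Park [GP] and Lee–Park [LP]. Still for $f=1$, Chitrao–Ghate [CG1] computed $\overline V$ for $r\le p$ and $p\ge5$. Larger weights are treated in [BLL, CG2] when $\operatorname{val}\mathcal L$ is sufficiently negative.

For general $f$, the best result I know is the main theorem of Han and Park [HP]. For $1\le r_j\le p-2$, they attach a stable lattice to each solution of a certain system of equations and inequalities, recalled in §5. Call these *Han–Park lattices*. They conjecture [HP, Conjecture 1.1.5] that:

1. every $V$ contains a Han–Park lattice;
2. if the reduction is an extension of two distinct characters, their method gives the two non-homothetic lattices.

Their evidence consists of the cases $f=1$, $\vec r=(1,\dots,1)$, $\vec r=(2,2)$ and $\vec r=(1,5)$.

### 1.3. New results

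Let $\mathcal T$ be the tree whose vertices are the discs
$$[a,T]=\{b\in E:\operatorname{val}(b-a)\ge T\},\qquad T\in\varepsilon\mathbf Z,\quad T\le0.$$
An edge of length $\varepsilon$ joins $[a,T]$ to its *parent* $[a,T-\varepsilon]$.

We define maps $\Phi_j:\mathcal T\to\mathcal T$. Write $r=r_j$ and $H_n=\sum_{i=1}^n1/i$. For a disc $[a,T]$ put
$$y=a-\varrho_j,\quad t=\min(\operatorname{val}y,T),\quad d=T-2t,\quad s=r-d,\quad n=\max(0,\lceil s/2\rceil-1).$$
Thus $d$ is the distance from $[a,T]$ to $o_j=[\varrho_j,0]$. With $h_n=-H_n-H_{r-1-n}$, define $\delta$ and $\tau$ as follows.

| Case | Condition | $\delta$ | $\tau$ |
|---|---|---|---|
| I | $\mathcal L_j=\infty$ or $T-t\ge r$ | $y$ | $T-r$ |
| II | neither I nor III | $h_n$ | $1-\lvert s-2n-1\rvert$ |
| III | not I, $r=2n+2$ and $t<T$ | $h_n-\dfrac1{(n+1)^2(y+h_n)}$ | $1-\lvert s-2n-1\rvert$ |

Set
$$\Phi_j[a,T]=\Big[\frac{\varrho_j+\delta}{p},\ \tau-1\Big],\qquad \Phi=\Phi_{f-1}\circ\dots\circ\Phi_0 .$$
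We will see that $\Phi_j$ does not depend on the choice of centre $a$, and that it sends edges to edges.

**Theorem A (classification).** *Let $0\le r_j\le p-1$. The tree of homothety classes of $G_K$-stable $\mathcal O$-lattices in $V$ is isomorphic to the fixed subtree of $\Phi$. Let $\zeta_0$ be a fixed vertex, and put $\zeta_{j+1}=\Phi_j\zeta_j=[a_{j+1},T_{j+1}]$. The $(j+1)$-st component of the corresponding strongly divisible module is a scalar multiple of*
$$S\Big(\eta_1+\frac{\varrho_j+\Delta_j(\gamma)}p\,\eta_2\Big)+S\,p^{T_{j+1}}\eta_2,\qquad\gamma=\frac{(u-p)^p}{p}.\tag{2}$$
*Here $S$ is Breuil's ring, and $\Delta_j$ is the explicit rational function attached to $\zeta_j$ in §3.*

**Theorem B (the Han–Park conjecture).** *Let $1\le r_j\le p-2$.*

1. *$V$ contains a Han–Park lattice. No further extension of $E$ is needed.*
2. *Every stable lattice in $V$ is a Han–Park lattice, except possibly when all $r_j$ are even, all $\mathcal L_j$ are finite, and $\overline V\cong\chi\oplus\chi$.*
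3. *In that exceptional situation other lattices can occur, already for $f=1$ and $r=2$.*

To describe the reduction, we label each oriented edge $e$ of $\mathcal T$ by an integer $k_j(e)$.

- If $\mathcal L_j\ne\infty$, let $d^*$ be the distance from $o_j$ to the midpoint of $e$. Let $k$ be the nonnegative integer nearest to $(r_j-d^*)/2$. Put $k_j(e)=k$ if $e$ points away from $o_j$, and $k_j(e)=r_j-k$ otherwise.
- If $\mathcal L_j=\infty$, put $k_j(e)=0$ if $e$ points to the smaller disc, and $k_j(e)=r_j$ otherwise.

**Theorem C (reduction).** *Let $0\le r_j\le p-1$. Then $\overline V$ is reducible over $\mathbf F$ if and only if $\Phi$ fixes an oriented edge $e_0$. In that case, with $e_{j+1}=\Phi_je_j$,*
$$\overline V|_{I_K}\cong\prod_j\omega_j^{\,k_j(e_j)}\ \oplus\ \prod_j\omega_j^{\,r_j-k_j(e_j)}.$$
*In all cases, after an unramified extension of $E$, the map $\Phi^2$ fixes an oriented edge. The same formula then holds with $j\in\mathbf Z/2f$ and fundamental characters of level $2f$.*

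Thus the sufficient condition of [HP] is replaced by a complete classification, which also covers the weights $r_j=p-1$ and $r_j=0$. Weights $r_j\ge p$ are not treated here.

The shape of the generators (2) and the use of Padé approximants of the logarithm come from [HP], which builds on [BM]. The lattice operator $\Psi_j$ below goes back to Laffaille and Breuil [Br], and the residue formula for Padé approximants is Hermite's method. The proofs do not use the computations of [HP].

## 2. Strongly divisible lattices

Put $v=u-p$ and $w=u/p$, and consider the local rings
$$\mathfrak S=\mathcal O[[u]]\ \subset\ S=\Big\{\sum a_i\frac{v^i}{i!}:a_i\in\mathcal O,\ a_i\to0\Big\}\ \subset\ R=\mathcal O[[w]].$$
The ideal $\mathrm{Fil}^kS$ is defined by $a_i=0$ for $i<k$. The elements $z=u^p/p$ and $\gamma=v^p/p$ are topologically nilpotent in $S$. Hence the Frobenius $u\mapsto u^p$ of $S$ extends to a map $\varphi:R\to S$ with $w\mapsto z$. We will use the elementary facts
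$$v\in pR^\times,\qquad \mathrm{Fil}^{p-1}S\subset p^{p-1}R,\qquad (z-\gamma)/p\in v^{p-1}+pS.\tag{3}$$

Let $\mathcal D_j=S\otimes_{\mathcal O}D_j$, with monodromy $\nabla=-u\frac d{du}+N$. Write $(P,Q)$ for $P(\eta_1+\varrho_j\eta_2)+Q\eta_2$. By [HP, §2.2], the submodule $\mathrm{Fil}_j:=\mathrm{Fil}^{r_j}\mathcal D_j$ is defined by the following congruence modulo $(w-1)^{r_j}$ in $E[[w-1]]$:
$$Q\equiv P\log w\quad(\mathcal L_j\ne\infty),\qquad\qquad P\equiv0\quad(\mathcal L_j=\infty).\tag{4}$$

An *$S$-lattice* $\mathcal M\subset\mathcal D_j$ is the $S$-span of an $S[1/p]$-basis. Its *fibre* is its image in $D_j$ under $u\mapsto p$. By Nakayama's lemma, elements of $\mathcal M$ lifting a basis of the fibre form a basis of $\mathcal M$. Put
$$\Lambda(\mathcal M)=R\cdot(\mathcal M\cap\mathrm{Fil}_j),\qquad\Psi_j(\mathcal M)=S\cdot p^{-r_j}\varphi(\Lambda(\mathcal M))\subset\mathcal D_{j+1}.$$

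A family $(\mathcal M_j)$ of $S$-lattices is *strongly divisible* if it is $\nabla$-stable and $\Psi_j(\mathcal M_j)=\mathcal M_{j+1}$ for all $j$. This is the usual notion in weight $r=\max r_j$. Indeed,
$$\mathrm{Fil}^r\mathcal M_j=v^{r-r_j}(\mathcal M_j\cap\mathrm{Fil}_j)+\mathrm{Fil}^pS\cdot\mathcal M_j,$$
and by (3) its $R$-span is $p^{r-r_j}\Lambda(\mathcal M_j)$.

We use the following published result.

**Theorem 2.1** ([Liu] for $r\le p-2$; [Gao] for $r=p-1$). *There is a bijection between stable lattices $L\subset V$ and strongly divisible families $\mathcal M$. It reverses inclusions in both directions, and $cL$ corresponds to $c^{-1}\mathcal M$. If $\bigoplus\mathfrak M_j$ is the Kisin module of $L$, then $\mathcal M_j=S\otimes_{\varphi,\mathfrak S}\mathfrak M_{j-1}$, functorially in $L$. The map $1\otimes\varphi:\mathcal M_j\to S\otimes_{\mathfrak S}\mathfrak M_j$ has determinant $v^{r_j}$ up to a unit, and sends $\mathcal M_j\cap\mathrm{Fil}_j$ into $\mathrm{Fil}^{r_j}S\otimes\mathfrak M_j$.*

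Gao's theorem requires $D$ to be unipotent, meaning that it has no nonzero weakly admissible quotient with all weights $p-1$. This holds because, by (1), the slopes of $D$ are at most $p/2<p-1$.

Both references use $\mathbf Z_p$-coefficients. The $\mathcal O$-action is carried along by functoriality. Each $\mathfrak M_j$ is free over the regular local ring $\mathfrak S$ because it is free over $\mathbf Z_p[[u]]$.

## 3. The computation at one embedding

Fix $j$ and write $r=r_j$. For an $\mathcal O$-lattice $M\subset D_j$, define
$$\mathcal F(M)=(\mathfrak S\otimes M)\cap\mathrm{Fil}_j,\quad\Lambda(M)=R\cdot\mathcal F(M),\quad F(M)=\Lambda(M)|_{w=0},\quad\Phi_j(M)=p^{-r}\varphi(F(M)).$$
These operations preserve inclusions and commute with scalars.

Identify $[a,T]$ with the homothety class of $\langle\eta_1+a\eta_2,\,p^T\eta_2\rangle$. Then $\mathcal T$ is the subtree of $N$-stable classes in the Bruhat–Tits tree of $D_j$. We will show that the two definitions of $\Phi_j$ agree.

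**Lemma 3.1.** *The module $\mathcal F(M)$ is free of rank two, and its inclusion in $\mathfrak S\otimes M$ has determinant $v^r$ up to a unit. Hence $\Lambda(M)$ is free, with determinant $p^r$ in $R\otimes M$. Moreover, $p^rR\otimes M\subset\Lambda(M)=\Lambda(S\otimes M)$.*

*Proof.* The quotient $(\mathfrak S\otimes M)/\mathcal F(M)$ is an $\mathcal O$-lattice in $E[v]/v^r$. So it has projective dimension at most one over $\mathfrak S$, and characteristic ideal $(v^r)$. This proves the first two assertions. The last follows from $v^rM\subset\mathcal F(M)$, from $S=\mathcal O[u]+\mathrm{Fil}^{p-1}S$, and from (3). ∎

Consequently $\Phi_j$ adds the constant $1+2\operatorname{val}\lambda-r_j$ to $\operatorname{val}\det M$. Since it also preserves inclusions and commutes with scalars, it sends edges to edges.

### Padé vectors

Suppose $\mathcal L_j\neq\infty$. For $0\le n\le(r-1)/2$, put $m=r-1-n$ and expand
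$$\frac{(-1)^{n+m}\,n!\,m!}{\prod_{i=0}^n(X-i)\prod_{i=0}^m(X-i)}=\sum_{i=0}^n\frac{A_i}{(X-i)^2}-\sum_{i=0}^m\frac{B_i}{X-i}.\tag{5}$$
Define $\pi_n=(P_n,Q_n)=(\sum A_iw^i,\sum B_iw^i)$. The coefficients lie in $\mathbf Z_{(p)}$, because the poles are distinct modulo $p$.

The sum of the residues of (5) times $e^{X\log w}$ is $P_n\log w-Q_n$. Since (5) is $O(X^{-r-1})$ at infinity, this sum is divisible by $(\log w)^r$. Thus $\pi_n$ satisfies (4). Expanding (5) at $X=0$ gives $\pi_n(0)=(1,h_n)$.

Put also $\pi_{-1}=(0,(1-w)^r)$. For $0\le n<r/2$, the vectors $\pi_{n-1},\pi_n$ form a basis of $R^2$. This is clear for $n=0$. For $n\geq1$, their determinant at $w=0$ is the unit $h_n-h_{n-1}=\frac{2n-r}{n(r-n)}$.

If $r=2n+2$, then (5) gives $B_{n+1}=1/(n+1)$. In this case put
$$\pi^*=w^{n+1}\big(P_n(1/w),-Q_n(1/w)\big).$$
It satisfies (4). Its coefficient of $w^{n+1}$ is $(1,-h_n)$, and $\pi^*(0)=(0,-1/(n+1))$. So $\pi_n,\pi^*$ is also a basis of $R^2$.

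### The estimates

Let $\|\cdot\|$ denote the minimum of the valuations of the coefficients in $w$, and write $(P,Q)\wedge(A,B)=PB-QA$. For $q\in\varpi\mathcal O$ and $0\le d\in\varepsilon\mathbf Z$, put
$$M_{q,d}=\{(P,Q)\in\mathcal O^2:\operatorname{val}(P-qQ)\ge d\}.$$

**Lemma 3.2.** *Let $\xi\in\mathcal F(M_{q,d})$.*

(a) *For $-1\le n\le(r-1)/2$, we have $\|\xi\wedge\pi_n\|\ge\min(\operatorname{val}q+\|\xi\|,\ d+n+1,\ r-n)$.*

(b) *For every integer $0\le k\le r/2$, we have $\|\xi\|\ge\min(d+k,\ r-k)$.*

(c) *Suppose $\pi=(A,B)\in\mathcal O[w]^2$ satisfies (4), with $\deg B\le r-1-n$ and $\deg(A-qB)\le n$. Then $\|\xi\wedge\pi\|\ge\min(d+n+1,\ r-n)$.*

*Proof.* Write $\xi=(qQ+P',Q)$, and assume $\xi\neq0$. Since $u=pw$, the coefficient of $w^i$ has valuation at least $i$ in $Q$, and at least $d+i$ in $P'$.

If a polynomial vector $\pi$ satisfies (4), then $G=\xi\wedge\pi$ has coefficients tending to zero and vanishes to order at least $r$ at $w=1$. If $G\ne0$, the reduction of $G/p^{\|G\|}$ is a nonzero polynomial divisible by $(w-1)^r$. Therefore *$\|G\|$ is attained at a coefficient of degree at least $r$.*

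Bounding these coefficients in the identities
$$\xi\wedge\pi_n=qQQ_n+P'Q_n-QP_n,\qquad \xi\wedge(A,B)=P'B-Q(A-qB)$$
gives (a) and (c).

For $k<r/2$ we have $\|\xi\|=\min(\|\xi\wedge\pi_{k-1}\|,\|\xi\wedge\pi_k\|)$. By (a), this is at least $\min(\operatorname{val}q+\|\xi\|,d+k,r-k)$. Since $\operatorname{val}q>0$, we obtain (b).

For $k=r/2$, use the basis $\pi_{k-1},\pi^*$. Its entries have degree at most $k$, so both wedge products have $\|\cdot\|\ge r-k$. ∎

Now take $[a,T]\in\mathcal T$, with the notation of §1.3. Put $q=0$ if $t=T$, and $q=1/y$ if $t<T$. Then $[a,T]$ is the class of $M_{q,d}$, and $T\le0$ gives
$$\operatorname{val}q\ge d/2.\tag{6}$$
In case I put $\Delta=y$. In the other cases put $\Delta=B/A$, where
$$\pi=(A,B)=\pi_n\quad\text{(case II)},\qquad \pi=(A,B)=\pi_n+\frac{q}{(n+1)(1+qh_n)}\,\pi^*\quad\text{(case III)}.$$
In cases II and III we have $A(0)=1$, so $\Delta\in R$. In all cases $\Delta(0)=\delta$. In case III, the coefficient of $w^{n+1}$ in $\pi$ is proportional to $(q,1)$, so $\deg(A-qB)\le n$.

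**Proposition 3.3.** *If $M$ has class $[a,T]\in\mathcal T$, then $\Lambda(M)$ is an $E^\times$-multiple of $R(1,\Delta)+R(0,p^\tau)$.*

*Proof.* If $\mathcal L_j=\infty$ and $M=\langle(1,y),(0,p^T)\rangle$, then $\mathcal F(M)$ has basis $v^r(1,y),(0,p^T)$, and the result follows.

Otherwise take $M=M_{q,d}$. By Lemma 3.1, it suffices to show that $\mathcal F(M)$ lies in a module of the asserted form with determinant $p^{r+d}$. Let $\xi=(P,Q)\in\mathcal F(M)$.

*Suppose $s\le0$.* Lemma 3.2(b) with $k=0$ gives $\|\xi\|\ge r$. Also $\|P-qQ\|\ge d$. Hence $\Lambda(M)=p^rR\otimes M_{q,d-r}$.

- In case I we have $\operatorname{val}q\le d-r$, and $M_{q,d-r}=q\langle(1,y),(0,p^{T-r})\rangle$.
- Otherwise $\operatorname{val}q>d-r$, and $M_{q,d-r}$ is homothetic to $\langle(1,0),(0,p^s)\rangle$. This gives the assertion, since $\tau=s\le0$ and $\Delta\in R$.

*Suppose $s>0$.* Then we are in case II or III, with $2n<s\le2n+2$ and $2n<r$. Put
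$$\rho=\max(d+n,\ r-n-1).$$
Then $\rho+\tau=\min(d+n+1,r-n)$ and $2\rho+\tau=r+d$. So it suffices to prove
$$\|\xi\|\ge\rho,\qquad\|\xi\wedge\pi\|\ge\rho+\tau.$$

Lemma 3.2(b) with $k=n$ gives $\|\xi\|\ge d+n$. If $r\ge2n+2$, the choice $k=n+1$ gives $\|\xi\|\ge r-n-1$. If $r=2n+1$, then $r-n-1\le d+n$. This proves the first inequality.

If $r\le2n+2$, the second inequality is Lemma 3.2(c). If $r\ge2n+3$, then by (6),
$$\tau\le\min(1,2n+2-s)\le\min(1,d-1)\le d/2\le\operatorname{val}q,$$
and the second inequality follows from Lemma 3.2(a). ∎

Thus the two definitions of $\Phi_j$ agree. Since $\tau\le1$, we also obtain, for every $N$-stable $M$,
$$\Lambda(M)=(1+\psi N)(R\otimes F(M)),\qquad pN\Lambda(M)\subset\Lambda(M),\qquad N\Phi_j(M)\subset\Phi_j(M),\tag{7}$$
where $\psi=\Delta-\Delta(0)\in wR$.

## 4. Proof of Theorem A

Call an $S$-lattice *standard* if it equals $U(S\otimes M)$, where $M$ is an $N$-stable lattice and $U=1+p^{-1}\psi(\gamma)N$ for some $\psi\in wR$. Its fibre is $M$. It is $\nabla$-stable, because $u\,d\gamma/du=p(\gamma+v^{p-1})\in pS$. Put $J=\varpi S+\mathrm{Fil}^{p-1}S$.

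**Lemma 4.1.** *Let $\mathcal M\subset\mathcal D_j$ be standard with fibre $M$, and put $M^+=\Phi_j(M)$. Then $\Lambda(\mathcal M)=\Lambda(M)$, and $\Psi_j(\mathcal M)=U^+(S\otimes M^+)$, where $U^+=1+p^{-1}\psi(\gamma)N$ with $\psi$ as in (7). In particular, $\Psi_j(\mathcal M)$ is standard and depends only on $M$. Moreover,*
$$p^{-r_j}\varphi(\Lambda(M))\subset U^+(M^++J\otimes M^+).\tag{8}$$

*Proof.* Write $\mathcal M=U(S\otimes M)$. The operators $U^{\pm1}$ are the identity modulo $\mathrm{Fil}^pS\cdot\mathcal D_j$, so they preserve $\mathrm{Fil}_j$. Hence $\Lambda(\mathcal M)=U\Lambda(M)$. By (3), $U^{\pm1}\in1+p^{p-2}RN$. Since $p\ge3$, (7) gives $U\Lambda(M)=\Lambda(M)$.

The relation $N\varphi=p\varphi N$ gives
$$\varphi\circ(1+\psi(w)N)=\Big(1+\frac{\psi(z)}pN\Big)\circ\varphi=U^+\Big(1+\frac{\psi(z)-\psi(\gamma)}pN\Big)\circ\varphi .$$
By (3), we have $(\psi(z)-\psi(\gamma))/p\in J$ and $\varphi(R)\subset\mathcal O+J$. Since $M^+$ is $N$-stable, the remaining assertions follow. ∎

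By (1), the operator $\Phi$ on lattices preserves $\operatorname{val}\det$. So every lattice $M_0$ in a fixed class satisfies $\Phi(M_0)=M_0$. Put $M_{j+1}=\Phi_j(M_j)$. Lemma 4.1 shows that
$$M_0\longmapsto\big(\Psi_{j-1}(S\otimes M_{j-1})\big)_j\tag{9}$$
is a bijection from $N$-stable $\Phi$-fixed lattices onto strongly divisible families with standard components. Its inverse takes the fibre at $j=0$. Both maps preserve inclusions and commute with scalars, and the components have the form (2).

It remains to show that every strongly divisible family is standard. We first produce one standard family, and then pass to its neighbours.

**Lemma 4.2.** *$\Phi$ has a fixed vertex in $\mathcal T$.*

*Proof.* Since $\Phi$ preserves $\operatorname{val}\det$, it moves each vertex by an even number of edges. Let $2k$ be the minimum, attained at $\xi_0$, and suppose $k>0$. Let $\xi_0,\dots,\xi_{2k}=\Phi\xi_0$ be the geodesic.

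The vertex $\Phi\xi_1$ is adjacent to $\xi_{2k}$ and is at least $2k$ edges from $\xi_1$. So it extends this geodesic. Repeating the argument gives a geodesic ray $(\xi_i)$ with $\Phi\xi_i=\xi_{i+2k}$.

A geodesic that once passes to a smaller disc must keep doing so. As $T\le0$ on $\mathcal T$, our ray passes to larger discs at every step. Hence $\Phi[0,T]=[0,T-2k\varepsilon]$ for $T\ll0$.

But for $T\ll0$, the table gives $\Phi_j[0,T]=[0,T+r_j-1]$ if $\mathcal L_j\ne\infty$, and $\Phi_j[0,T]=[0,T-r_j-1]$ otherwise. So $\Phi[0,T]=[0,T+\kappa]$, contradicting $\kappa\ge0$. ∎

**Proposition 4.3.** *Let $\mathcal M,\mathcal M'$ be strongly divisible families with $\varpi\mathcal M\subsetneq\mathcal M'\subsetneq\mathcal M$. If $\mathcal M$ is standard, so is $\mathcal M'$.*

*Proof.* Let $M_j,M_j'$ be the fibres. If $M'_j$ equalled $M_j$ or $\varpi M_j$, then by Nakayama $\mathcal M'_j$ would equal $\mathcal M_j$ or $\varpi\mathcal M_j$. Applying the operators $\Psi$, the same would hold at every index. So $\varpi M_j\subsetneq M_j'\subsetneq M_j$ for all $j$.

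*Step 1: the shape of $\mathcal M'_j$.* Write $\mathcal M_j=U_j(S\otimes M_j)$, with $U_j$ supplied by Lemma 4.1 applied at $j-1$. By (8), $\mathcal M'_j=\Psi_{j-1}(\mathcal M'_{j-1})$ is generated by elements of $U_j(M_j+J\otimes M_j)$.

Choose such a generator whose value at $u=p$ is not in $\varpi M_j$. After subtracting an element of $\varpi\mathcal M_j$ and multiplying by a unit, it has the form $U_j(m_1+bm_2)$. Here $m_1,m_2$ is a basis of $M_j$ and $b\in\mathrm{Fil}^{p-1}S$. Then $M'_j=\langle m_1,\varpi m_2\rangle$.

Define $\nu\in\operatorname{End}(M_j)$ by $\nu m_1=m_2$ and $\nu m_2=0$. By Nakayama,
$$\mathcal M'_j=U_j(1+b\nu)(S\otimes M'_j).$$
The operator $U_j(1+b\nu)$ is the identity modulo $\mathrm{Fil}^{p-1}S\cdot\mathcal D_j$. Since $p-1\ge2$, applying $\nabla$ and setting $u=p$ shows that $M'_j$ is $N$-stable. Since $p-1\ge r_j$, the operator preserves $\mathrm{Fil}_j$, and so
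$$\Lambda(\mathcal M'_j)=U_j(1+b\nu)\Lambda(M'_j).\tag{10}$$

*Step 2: there is an index $j$ with $r_j\le p-2$ or $F(M_j')\subset\varpi M_j$.* Suppose not, and put $W=p^{p-1}\varphi^{-1}$. Then $WM_{j+1}=F(M_j)\subset M_j$. Also, $WM'_{j+1}$ is the value of (10) at $w=p^{p-1}$, because this is the value of $z$ at $u=p$.

By (3), $U_j(1+b\nu)$ is the identity modulo $p$ on $R\otimes M_j$. Hence
$$WM'_{j+1}+\varpi M_j=F(M'_j)+\varpi M_j=M'_j.$$
So $W^f$ acts bijectively on the line $M'_0/\varpi M_0$, and therefore has a unit eigenvalue. This is impossible, since the slopes of $D$ are less than $p-1$.

*Step 3: conclusion.* Take $j$ as in Step 2. If $F(M'_j)\subset\varpi M_j$, then $\mathcal F(M_j')\subset(\varpi,u)\mathfrak S\otimes M_j$, so $\Lambda(M'_j)\subset\varpi R\otimes M_j$. Since $b\in p^{p-1}R$, both alternatives of Step 2 give
$$b\nu\,\Lambda(M'_j)\subset p^{r_j}\varpi R\otimes M_j\subset p^{r_j}R\otimes M'_j\subset\Lambda(M'_j).$$
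Thus $(1+b\nu)^{\pm1}=1\pm b\nu$ preserves $\Lambda(M'_j)$. So does $U_j^{\pm1}$, by (3) and (7).

Now (10) gives $\mathcal M'_{j+1}=\Psi_j(S\otimes M'_j)$, which is standard. By Lemma 4.1, all the other components are standard too. ∎

The stable lattices in $V$ form a connected subtree of its Bruhat–Tits tree. By Theorem 2.1, Lemma 4.2 and Proposition 4.3, all of them correspond to standard families. Together with (9), this proves Theorem A. ∎

**Remark.** To find a fixed vertex, start at any $\zeta$, move one edge towards $\Phi\zeta$, and repeat. Since $\Phi$ does not increase distances, each step is a step towards every fixed vertex.

## 5. Proof of Theorem B

### The Han–Park system

We recall the construction of [HP, §§1.1, 4.1, 5.1–5.2]. Its data are elements $x_j\in E$, numbers $T_j\in\varepsilon\mathbf Z_{\le0}$, and indices $k'_j$. One takes $k_j'=\infty$ if $\mathcal L_j=\infty$, and $k'_j\in\frac12\mathbf Z\cap[\frac12,r_j+\frac12]$ otherwise.

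Drop the index $j$, and write $T'=T_{j+1}$ and $\sigma=(-1)^{2k'}$. The conditions are as follows.

**(A)** $T+\sigma T'=2k'-r-\frac{1+\sigma}2$, with $2\operatorname{val}x$ added to the right side if $\frac{r+1}2\le k'\le r$. For $k'=\infty$, the equation is $T-T'=r+1$.

**(B)** The following inequalities hold:

- $T\le\operatorname{val}x$ if $k'\le r/2$;
- $\operatorname{val}x\le T$ and $\operatorname{val}x<0$ if $\frac{r+1}2\le k'<r$;
- $\operatorname{val}x\le T\le\operatorname{val}x+r$ if $k'=r$;
- $T\ge\operatorname{val}x+r$ if $k'=r+\frac12$;
- $T'\ge-1$ if $1\le k'<r$.

**(C)** $p(\varrho_{j+1}-x_{j+1})=\varrho_j+\Delta^{(j)}(-1)$.

Here $\Delta^{(j)}=-x$ if $k'\in\{r+\frac12,\infty\}$. Otherwise $x+\Delta^{(j)}(X)$ is the $[(r-l)/(l-1)]$ Padé approximant of $x+\log(1+X)$. The index is $l=\lceil k'\rceil$ if $k'\le\lfloor r/2\rfloor+1$, and $l=r+1-\lceil k'\rceil$ otherwise.

The Han–Park module has $(j+1)$-st component $\theta_{j+1}$ times (2), with $\Delta^{(j)}(\gamma-1)$ in place of $\Delta_j(\gamma)$. The scalars $\theta_j\in E^\times$ satisfy
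$$2\operatorname{val}(\lambda\theta_j/\theta_{j+1})=r_j-1-T_j+T_{j+1}.\tag{11}$$

### Reduction to a choice of centres

Call $(\zeta_j)_{j\in\mathbf Z/f}$ a *cycle* if $\Phi_j\zeta_j=\zeta_{j+1}$ for all $j$. The numbers $t,d,s,n,\tau$, and the case in the table, depend only on the disc $\zeta_j$. The formula
$$g_j(a)=(\varrho_j+\delta)/p$$
therefore defines a map from the disc $\zeta_j$ into the disc $\zeta_{j+1}$. Put $g=g_{f-1}\circ\dots\circ g_0$.

**Lemma 5.1.** *If $g$ fixes a point $a_0\in\zeta_0$, then the lattices attached to the cycle are Han–Park lattices.*

*Proof.* Put $a_{j+1}=g_j(a_j)$ and $x_j=\varrho_j-a_j$, so that $x=-y$.

In case I, take $k'=\infty$ or $k'=r+\frac12$, according as $\mathcal L_j$ is infinite or finite. Conditions (A) and (B) are then immediate.

In cases II and III, put $i=\max(1,\lceil s\rceil)$. Then $1\le i\le r$ and $i\in\{2n+1,2n+2\}$. The table gives
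$$T'=s-i\quad(i\text{ odd}),\qquad T'=i-1-s\quad(i\text{ even}),$$
and $T'\ge-1$ if $i\ge2$.

- If $t=T$, then $s=r+T$. Take $k'=i/2$.
- If $t<T$, then $s=r+2\operatorname{val}x-T$ and $\operatorname{val}x<T<\operatorname{val}x+r$. Take $k'=r+(1-i)/2$.

Substitution gives (A) and (B).

These choices give $l=n+1$ in case II and $l=n+2$ in case III. The degree bounds of §3 show that $x+\Delta_j=(B-yA)/A$ is the required Padé approximant. So $\Delta^{(j)}(w-1)=\Delta_j(w)$ in every case, and (C) is the relation $a_{j+1}=g_j(a_j)$.

Finally, write $M_j=\theta_j\langle\eta_1+a_j\eta_2,p^{T_j}\eta_2\rangle$. Then (11) is the determinant formula following Lemma 3.1. The Han–Park module for these data is therefore the module of Theorem A. ∎

### Proof of parts 1 and 2

In case II, the map $g_j$ is constant. In the other cases, for $a,a'\in\zeta_j$,
$$\operatorname{val}(g_ja-g_ja')-T_{j+1}=\operatorname{val}(a-a')-T_j+c_j,$$
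where $c_j=r_j>0$ in case I and $c_j=d-\tau$ in case III. In case III, we have $c_j=0$ if $d\le1$, and $c_j>0$ if $d>1$.

Call a cycle *exceptional* if every $\zeta_j$ is in case III with $d\le1$. This forces all $r_j$ to be even and all $\mathcal L_j$ to be finite. For a non-exceptional cycle, $g$ is a strict contraction of the complete disc $\zeta_0$. It has a fixed point, and Lemma 5.1 applies.

Now let the cycle be exceptional. For $n=r_j/2-1$, the transformation
$$\mu(y)=h_n-\frac{1}{(n+1)^2(y+h_n)}$$
lies in $\mathrm{PGL}_2(\mathcal O)$. It fixes $[0,0]$ and sends $\infty$ to $h_n$. It sends the vertex at distance $d$ from $[0,0]$ in the direction of $y\notin\mathcal O$ to $[\mu(y),d]$. Since $\tau=d$ for $d\le1$, we obtain:

$(*)$ On the vertices of $\mathcal T$ within distance $1$ of $o_j$, the map $\Phi_j$ is the action of the Möbius transformation $g_j$. This remains true after extending $E$.

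The parent $\zeta_j^+$ of $\zeta_j$ is one edge closer to $o_j$. So $\Phi_j\zeta_j^+=\zeta_{j+1}^+$, and the parents again form a cycle. After finitely many such steps we reach a non-exceptional cycle. With Lemma 4.2, this proves part 1.

For part 2, return to an exceptional cycle, and choose an affine coordinate $X$ in which $\zeta_0=\mathcal O$. By $(*)$, the transformation $g$ fixes both $\zeta_0$ and $\zeta_0^+$. Hence
$$g(X)=\frac{\alpha X+\beta}{\varpi cX+1},\qquad\alpha\in\mathcal O^\times,\quad\beta,c\in\mathcal O.$$
If $\alpha\not\equiv1\pmod\varpi$, Hensel's lemma gives a fixed point in $\mathcal O$, and Lemma 5.1 applies.

If $\alpha\equiv1\pmod\varpi$, pass to $E(\sqrt\varpi)$. The midpoints of the edges $\zeta_j\zeta_j^+$ now form a cycle of vertices, and $(*)$ applies to all their neighbours. In the coordinate $Y=\sqrt\varpi X$,
$$g(Y)=\frac{\alpha Y+\sqrt\varpi\beta}{\sqrt\varpi cY+1}\equiv Y\pmod{\sqrt\varpi}.$$
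So $\Phi$ fixes every neighbour of the midpoint. By Theorem A, there is a lattice in whose reduction every line is $G_K$-stable. Thus $\overline V\cong\chi\oplus\chi$. This proves part 2.

### Proof of part 3

Take $p\ge5$, $f=1$, $r=2$, $E=\mathbf Q_p(\varpi)$ with $\varpi^4=p$, and $\lambda=\varpi^2$. Define $\mathcal L$ by
$$1+\mathcal L-(\mathcal L-1)/p=2\varpi^{-2}.$$
In the coordinate $Z=\varpi^2(1+\mathcal L-a)$, the map of case III is $g(Z)=2-1/Z$.

The disc $\zeta=\{Z\equiv1+\varpi\bmod\varpi^2\}$ has $T=0$, $t=-\frac12$ and $d=\tau=1$. Since $g(1+\varpi)\equiv1+\varpi\pmod{\varpi^2}$, it is fixed by $\Phi$. So it gives a stable lattice.

Suppose this were a Han–Park lattice. By (C), the point $a=\mathcal L-x$ would lie in $\zeta$. Condition (B) then forces $k'\in\{\frac32,2\}$, so $l=2$, and (C) says $g(a)=a$. But the only fixed point of $g$ is $Z=1$, which is not in $\zeta$. The same argument applies over any extension of $E$. ∎

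## 6. Reductions

Let $\varpi M\subsetneq M'\subsetneq M$ be $N$-stable lattices in $D_j$, and let $e$ be the edge from $M$ to $M'$.

**Lemma 6.1.** *The image of $\mathcal F(M)$ in $\mathbf F[[u]]\otimes(M/M')$ is generated by $u^{k_j(e)}$.*

*Proof.* Write $r=r_j$, and let $k(M,M')$ be the exponent in question. By Lemma 3.1, $\mathcal F(M)/\varpi\mathcal F(M)$ has colength $r$ in $\mathbf F[[u]]\otimes M$. Hence
$$k(M,M')+k(M',\varpi M)=r.\tag{12}$$
So it suffices to treat one orientation of each edge.

If $\mathcal L_j=\infty$ and $M'$ is the smaller disc, then $M\cap E\eta_2\subset\mathcal F(M)$ generates $M/M'$. The exponent is therefore $0$.

Otherwise take $M=M_{q,d}$ and $M'=M_{q,d+\varepsilon}$, and put $k=k_j(e)\le r/2$. By definition of $k$, we have $r-d-\varepsilon<2k+1$. If $k>0$, we also have $r-d>2k-1$.

Let $(P,Q)\in\mathcal F(M)$ and $i<k$. By Lemma 3.2(b), the coefficient of $u^i$ in $P-qQ$ has valuation at least $\min(d+1,r-2k+1)>d$. Hence $k(M,M')\ge k$.

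Let $(P,Q)\in\mathcal F(M')$ and $i<r-k$. By the same lemma, the coefficient of $u^i$ in $Q$ has valuation at least $\min(d+\varepsilon+2k+1-r,1)>0$. Hence $k(M',\varpi M)\ge r-k$. By (12), both bounds are equalities. ∎

*Proof of Theorem C.* The reduction is reducible exactly when there are two adjacent stable lattices. So the first assertion follows from Theorem A.

A fixed edge gives strongly divisible families $\varpi\mathcal M\subset\mathcal M'\subset\mathcal M$, and Kisin modules $\varpi\mathfrak M\subset\mathfrak M'\subset\mathfrak M$. The modules $\mathfrak M_j/\mathfrak M'_j$ and $\mathfrak M'_j/\varpi\mathfrak M_j$ are killed by $\varpi$ and have projective dimension one over $\mathfrak S$. They are therefore free over $\mathbf F[[u]]$, and comparing fibres shows that they have rank one.

On these two modules, Frobenius from component $j-1$ to component $j$ is given, up to units, by $u^{b_j}$ and $u^{b'_j}$ respectively. By Theorem 2.1, $b_j+b'_j=r_j$. By [GLS, Proposition 6.7], the character attached to a rank-one Kisin module with exponents $b_j$ restricts to $\prod\omega_j^{b_j}$ on inertia. Hence
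$$\overline V|_{I_K}\cong\prod\omega_j^{b_j}\oplus\prod\omega_j^{b'_j}.$$

Both families are standard. So modulo $\mathrm{Fil}^pS$, the quotient $\mathcal M_j/\mathcal M'_j$ is $\mathbf F[u]/u^p\otimes(M_j/M'_j)$. By Lemma 6.1, the image of $\mathcal M_j\cap\mathrm{Fil}_j$ in it contains $u^{k_j(e_j)}$ times a generator. Applying $1\otimes\varphi$ and Theorem 2.1 gives $k_j(e_j)+b_j\ge r_j$.

The opposite edge gives $b'_j\ge k_j(e_j)$ in the same way. Since $b_j+b_j'=r_j$, both are equalities. This proves the formula.

Finally, $\overline V$ becomes reducible over $\overline{\mathbf F}_p$ on restriction to $G_{\mathbf Q_{p^{2f}}}$. The restriction of $V$ has the same data $(r_j,\mathcal L_j)$, repeated twice, so its tree map is $\Phi^2$. Apply the first part to it. ∎

We end with two consequences, valid for every $f$.

**Corollary 6.2.** *For fixed weights, the tree of stable lattices and $\overline V|_{I_K}$ depend only on the set of $j$ with $\mathcal L_j=\infty$ and on the classes of the finite $\mathcal L_j$ in $E/p\mathcal O$.*

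*Proof.* Replacing $\mathcal L_j$ by $\mathcal L_j+pb$, with $b\in\mathcal O$, translates the input of $\Phi_j$ by $pb$ and its output by $b$. These translations fix every vertex of $\mathcal T$. So $\Phi_j$, $o_j$ and the labels are unchanged. ∎

**Corollary 6.3.** *Suppose that $r_j=2m_j+1\ge3$ and $\mathcal L_j\in\mathcal O$ for all $j$. Then $\overline V$ is absolutely irreducible if and only if each $\mathcal L_j$ is congruent modulo $\varpi$ to $2H_{m_j}$ or to $H_{m_j-1}+H_{m_j+1}$, and the second congruence holds for an odd number of indices.*

*Proof.* Each $\Phi_j$ fixes $[0,-1]$. Call its neighbour $[0,\varepsilon-1]$ *special*. By the table, $\Phi_j$ sends the special neighbour to
$$\big[(\mathcal L_j-2H_{m_j})/p,\ \varepsilon-1\big],$$
and sends every other neighbour to
$$\big[(\mathcal L_j-H_{m_j-1}-H_{m_j+1})/p,\ \varepsilon-1\big].$$
So $\Phi_j$ induces a self-map of the two-element set {special, other}. This map is the identity under the first congruence, the transposition under the second, and constant otherwise.

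The map $\Phi$ fixes no neighbour of $[0,-1]$ exactly when the composite is the transposition. This criterion is unchanged by extending $E$. Theorem A now gives the result. ∎

## References

- [BLL] J. Bergdall, B. Levin, T. Liu, *Reductions of 2-dimensional semistable representations with large $\mathcal L$-invariant*, J. Inst. Math. Jussieu 22 (2023), 2619–2644.
- [Br] C. Breuil, *Représentations semi-stables et modules fortement divisibles*, Invent. Math. 136 (1999), 89–122.
- [BM] C. Breuil, A. Mézard, *Multiplicités modulaires et représentations de $\mathrm{GL}_2(\mathbf Z_p)$ et de $\mathrm{Gal}(\overline{\mathbf Q}_p/\mathbf Q_p)$ en $\ell=p$*, Duke Math. J. 115 (2002), 205–310.
- [CG1] A. Chitrao, E. Ghate, *Reductions of semi-stable representations using the Iwahori mod $p$ local Langlands correspondence*, preprint.
- [CG2] A. Chitrao, E. Ghate, *Reduction mod $p$ of semi-stable representations of some super-Breuil weights*, arXiv:2604.16867.
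- [Gao] H. Gao, *Galois lattices and strongly divisible lattices in the unipotent case*, J. Reine Angew. Math. 728 (2017); arXiv:1305.2664.
- [GLS] T. Gee, T. Liu, D. Savitt, *The Buzzard–Diamond–Jarvis conjecture for unitary groups*, J. Amer. Math. Soc. 27 (2014); arXiv:1203.2552.
- [GP] L. Guerberoff, C. Park, *Semistable deformation rings in even Hodge–Tate weights*, Pacific J. Math. 298 (2019), 299–374.
- [HP] S. Han, C. Park, *On families of strongly divisible modules of rank 2*, arXiv:2503.03994.
- [LP] W. Lee, C. Park, *Semi-stable deformation rings in even Hodge–Tate weights: the residually reducible case*, Int. J. Number Theory 18 (2022).
- [Liu] T. Liu, *On lattices in semi-stable representations: a proof of a conjecture of Breuil*, Compos. Math. 144 (2008), 61–88.
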